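\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}

\def \R {\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Deforming kernels without barriers]{The Harnack inequality for integro-differential equations with deforming kernels: a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequality of Caffarelli, Teymurazyan and Urbano for fully nonlinear integro-differential equations whose kernels follow the sections of a Monge-Amp\`ere solution, and deduce their H\"older estimate. The constants are affine invariant and stay bounded as the order tends to two. One application of an ABP estimate, to a long and thin set of slopes, replaces the construction of a barrier. No concave envelope is needed, and the only covering lemma used is Vitali's.

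\bigskip

\noindent \textbf{Keywords:} Nonlocal equations, Monge-Amp\`ere sections, ABP estimate, Harnack inequality.

\bigskip

\noindent \textbf{AMS Subject Classifications:} 35R09, 35J96, 35B65, 35D40.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The value of a game in which two opponents control the jumps of a random process solves an Isaacs equation
\begin{equation}\label{isaacs}
\inf_i\sup_j\int_{\R^n}\delta(u,x,y)K^{ij}_x(y)\,dy=f(x),
\end{equation}
where $\delta(u,x,y):=u(x+y)+u(x-y)-2u(x)$. Caffarelli, Teymurazyan and Urbano \cite{CTU} considered media in which the shape of the kernels changes from point to point, as dictated by a convex function $\phi\in C^2(\R^n)$ with
\begin{equation}\label{MA}
0<g_-\le\det D^2\phi\le g^+<\infty\quad\text{in }\R^n.
\end{equation}
For $\sigma\in(0,2)$, put
$$
v_x(z):=\phi(z)-\phi(x)-\nabla\phi(x)\cdot(z-x),\qquad
k_x(y):=\frac{2-\sigma}{v_x(x+y)^{\frac{n+\sigma}{2}}}.
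$$
The ellipticity assumption is $\lambda k_x\le K_x^{ij}\le\Lambda k_x$, with $0<\lambda\le\Lambda$. (In \cite{CTU} the denominator is written with $v_x(y)$. Since $y$ is the increment, we read it as $v_x(x+y)$, so that $\phi=|x|^2$ gives the fractional Laplacian.) The role of balls is played by the sections
$$
S_r(x):=\{z\,:\,v_x(z)<r^2\},\qquad S_r:=S_r(0),
$$
which can be arbitrarily eccentric. If $|f|\le C_0$, a solution of \eqref{isaacs} satisfies
\begin{equation}\label{pucci}
M^-u\le C_0\qquad\text{and}\qquad M^+u\ge-C_0,
\end{equation}
where, with $\delta^\pm$ the positive and negative parts of $\delta(u,x,y)$,
$$
M^-u(x):=\int_{\R^n}(\lambda\delta^+-\Lambda\delta^-)\,k_x(y)\,dy,\qquad M^+u:=-M^-(-u).
$$

The main theorem of \cite{CTU}, Theorem 6.1 there, is a Harnack inequality for \eqref{pucci} that is uniform as $\sigma\to2$. We prove it in the following form: if $u\ge0$ in $\R^n$ and \eqref{pucci} holds in $S_{2r}(x_0)$, then
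\begin{equation}\label{harnack}
\sup_{S_{r/2}(x_0)}u\le C\Big(\inf_{S_r(x_0)}u+r^\sigma C_0\Big),
\end{equation}
where $C$ depends only on $n$, $g_-$, $g^+$, $\lambda$, $\Lambda$ and a lower bound $\sigma_0>0$ for $\sigma$. In \cite{CTU} the inequalities are imposed in $S_{2\tau}$, and the bound $u\le C(u(0)+C_0)$ is obtained in $S_{\rho/2}$, for certain constants $\tau>1>\rho$. That statement is therefore contained in the case $x_0=0$, $r=1$ of \eqref{harnack}.

The argument in \cite{CTU} is modelled on the one of Caffarelli and Silvestre \cite{CS09} for $\phi=|x|^2$. It studies a concave envelope, covers the contact set by the Besicovitch type lemma of \cite{CG96}, localizes that set with a barrier, and iterates by means of the Calder\'on-Zygmund decomposition of \cite{CG97}. For Euclidean kernels, Schwab and Silvestre \cite{SS16} and De Silva and Savin \cite{DS} avoid the envelope by sliding test functions, as Cabr\'e \cite{C97} and Savin \cite{S07} did for second order equations. Both \cite{SS16} and \cite{DS} use a barrier, and so does Mooney's proof \cite{M} of the second order weak Harnack inequality, which needs no covering. In the Monge-Amp\`ere geometry the barrier is a delicate matter. The exponent that makes $|x|^{-m}$ a subsolution of the linearized equation depends on the eccentricity of $D^2\phi$, which \eqref{MA} does not control. For this reason Caffarelli and Guti\'errez \cite{CG97} and Le \cite{L} have to correct their test functions by an auxiliary convex function.

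Our observation is that the ABP estimate can do the work of the barrier. Suppose that $\phi$ has its minimum $0$ at the origin, and that $u\ge0$ is a supersolution with $u(0)\le1$. For a compact set $V$ of slopes, we write the ABP estimate as
$$
|V|\le A^n\Big|\Big\{y\,:\,u(y)+\phi(y)\le A+\max_{p\in V}p\cdot y\Big\}\Big|,
$$
where $A$ is independent of $V$ once $\sigma$ is close enough to $2$. The task of a barrier is to show that $u$ is bounded on part of a large section $S=\{\phi<q\cdot y\}$ which has the origin only on its boundary. Take for $V$ a tube of radius $1$ and length $N$ in the direction of $q$. The set on the right then has measure at least $cN$, while the part of it outside $S$ is bounded independently of $N$. So most of it lies in $S$. To our knowledge this step is new. The others adapt known arguments, which are credited where they occur. We quote only two standard properties of sections, and no result proved in \cite{CTU}.

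Section \ref{s2} collects what we need about sections and extremal operators. The ABP estimate is proved in Section \ref{s3}. Section \ref{s4} contains the argument with the tube (Lemma \ref{tube}) and the resulting $L^\varepsilon$ estimate (Theorem \ref{weak}). In Section \ref{s5} we obtain the Harnack inequality (Theorem \ref{main}) and the H\"older estimate (Theorem \ref{holder}). The $C^{1,\alpha}$ statement of \cite{CTU}, which has a further hypothesis on the kernels and whose proof is referred there to \cite{CS09}, is not treated here.

\section{Preliminary material}\label{s2}

Throughout, $0<\sigma_0\le\sigma<2$ and $C_0>0$. A constant is \emph{universal} if it depends only on $n$, $g_-$, $g^+$, $\lambda$, $\Lambda$ and $\sigma_0$. The letters $c$ and $C$ denote positive universal constants, and $B_r$ is the open Euclidean ball of radius $r$ about the origin.

\subsection{Geometry of sections}

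By \eqref{MA}, $D^2\phi>0$, so sections are bounded, open and convex. The following facts, which are also the starting point of \cite{CTU}, can be found in \cite[Corollary 3.2.4, Theorems 3.3.7 and 3.3.8]{G16}.

\begin{theorem}\label{sections}
There is $\gamma=\gamma(n,g_-,g^+)>1$ such that, for all $x\in\R^n$ and $r>0$:
\begin{itemize}
\item[(i)] $x+rTB_{1/\gamma}\subset S_r(x)\subset x+rTB_\gamma$ for some matrix $T$ with $\det T=1$;
\item[(ii)] if $y\in S_r(x)$, then $S_r(x)\subset S_{\gamma r}(y)$.
\end{itemize}
\end{theorem}

By (i), $cr^n\le|S_r(x)|\le Cr^n$. By (ii), $v_y(z)\le\gamma^2\max\{v_x(y),v_x(z)\}$, and hence
\begin{equation}\label{quasi}
v_y(x)\le\gamma^2v_x(y),\qquad v_x(z)\le\gamma^4\max\{v_x(y),v_y(z)\}.
\end{equation}
Set $\kappa:=2\gamma^3$. A section of radius at most $2r$ that meets $S_r(x)$ at a point $y$ lies in $S_{2\gamma r}(y)\subset S_{\kappa r}(x)$. The usual greedy selection thus gives \emph{Vitali's lemma}: a family of sections with bounded radii has a countable disjoint subfamily $\{S_{r_i}(x_i)\}$ such that each member of the family lies in some $S_{\kappa r_i}(x_i)$.

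We call $\phi$ \emph{normalized} if $\phi=v_0$ and $B_{1/\gamma}\subset S_1\subset B_\gamma$. To \emph{normalize the section} $S_r(x)$ is to replace $\phi$ and $u$ by
$$
\tilde\phi(y):=r^{-2}v_x(x+rTy),\qquad\tilde u(y):=u(x+rTy),
$$
with $T$ as in (i). Then $\tilde\phi$ is normalized and satisfies \eqref{MA}. Sections go to sections, radii are divided by $r$ and volumes by $r^n$. A change of variables shows that the operators associated with $\tilde\phi$ satisfy
$$
\tilde M^\pm\tilde u(y)=r^\sigma M^\pm u(x+rTy).
$$

The next lemma lists the remaining geometric facts. The derivation of (i) from the engulfing property follows Forzani and Maldonado \cite{FM04}.

\begin{lemma}\label{geom}
Let $a:=1+\gamma^{-2}$ and $b:=1+\gamma^2$. Then
\begin{itemize}
\item[(i)] $s^av_x(x+y)\le v_x(x+sy)\le s^bv_x(x+y)$ for $s\ge1$;
\item[(ii)] $v_x(x+y\pm z)\le C\big(v_x(x+y)+v_x(x+z)\big)$.
\end{itemize}
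If $\phi$ is normalized, then also
\begin{itemize}
\item[(iii)] $(|y|/\gamma)^a-1\le\phi(y)\le1+(\gamma|y|)^b$;
\item[(iv)] $|\phi(y)-\phi(x)|\le Cr^{2/b}$ for $x\in S_1$, $y\in S_r(x)$ and $r\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $F(s):=v_x(x+sy)$ satisfies $sF'(s)-F(s)=v_{x+sy}(x)$. By \eqref{quasi}, $aF\le sF'\le bF$, which integrates to (i). Item (iii) follows from (i), since $\phi\le1$ in $\overline B_{1/\gamma}$ and $\phi\ge1$ on $\partial B_\gamma$. For (ii), normalize $S_r(x)$ with $r^2=v_x(x+y)+v_x(x+z)$. The increments $y$ and $z$ then lie in $\overline B_\gamma$, and (iii) applies.

For (iv), let $z:=x+r^{-2/b}(y-x)$. By (i), $v_x(z)\le1$, so $\phi(z)\le\gamma^4$ and $|z|\le C$. Hence $|y-x|\le Cr^{2/b}$. It remains to note that, by (iii) and convexity, $\nabla\phi$ is universally bounded on any ball of universal radius.
\end{proof}

In particular, $v_x(x-y)$ is comparable to $v_x(x+y)$, so
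\begin{equation}\label{even}
k_x(-y)\le Ck_x(y),\qquad\delta(\phi,x,y)=v_x(x+y)+v_x(x-y)\le Cv_x(x+y).
\end{equation}
Summing over the rings $S_{2^{j+1}r}(x)\setminus S_{2^jr}(x)$, we also get
\begin{equation}\label{kernel}
\begin{aligned}
\int_{\R^n}\min\{v_x(x+y),r^2\}\,k_x(y)\,dy
&\le C(2-\sigma)r^{2-\sigma}\sum_{j\in\mathbb Z}\min\{4^j,1\}2^{-j\sigma}\\
&\le Cr^{2-\sigma}.
\end{aligned}
\end{equation}

\subsection{Extremal operators}

Our functions satisfy $\int|u|(1+v_0)^{-\frac{n+\sigma}2}<\infty$, as bounded measurable functions do, and are continuous in the open set $\Omega$ where an inequality is imposed. Inequalities hold in the viscosity sense. Thus $M^-u\le C_0$ in $\Omega$ means the following: if a $C^2$ function touches $u$ from below at $x$ in a ball $x+B_s\subset\Omega$, then the inequality holds at $x$ after $u$ is replaced by that function in the ball. The inequality $M^+u\ge-C_0$ means $M^-(-u)\le C_0$.

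As in \cite{CS09}, it is equivalent to ask that
\begin{equation}\label{point}
\lambda\int_{\R^n}\delta^+(u,x,y)k_x(y)\,dy\le C_0+\Lambda\int_{\R^n}\delta^-(u,x,y)k_x(y)\,dy
\end{equation}
at each $x\in\Omega$ where a $C^2$ function touches $u$ from below. Indeed, $|y|^2k_x(y)$ is integrable near $0$ because $D^2\phi(x)>0$. So the right side of \eqref{point} is finite, and the contribution of $B_s$ in the definition vanishes as $s\to0$. Monotone convergence gives \eqref{point}. The converse holds because the replacement lowers $\delta$.

\begin{lemma}\label{contact}
Let $u\ge0$ in $\R^n$ and $M^-u\le1$ in $\Omega$. If, for some $p\in\R^n$, the function $u(y)+\phi(y)-p\cdot y$ attains its minimum over $\R^n$ at $x\in\Omega$, then
$$
\int_{\R^n}\delta^+(u,x,y)k_x(y)\,dy\le C\big(1+u(x)^{1-\sigma/2}\big).
$$
\end{lemma}

\begin{proof}
We have $\delta(u,x,y)\ge-\delta(\phi,x,y)$ and $\delta(u,x,y)\ge-2u(x)$. By \eqref{even}, $\delta^-\le C\min\{v_x(x+y),u(x)\}$. Now use \eqref{point} and \eqref{kernel}.
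\end{proof}

\begin{lemma}\label{trunc}
If $w\ge0$ in $S_{\kappa r}(x_0)$ and $M^-w\le C_0$ in $S_r(x_0)$, then
$$
M^-w^+\le C_0+C\int_{\R^n}w^-(x_0+y)k_{x_0}(y)\,dy\quad\text{in }S_r(x_0).
$$
\end{lemma}

\begin{proof}
Let $x\in S_r(x_0)$. The functions $w$ and $w^+$ agree near $x$, and
$$
\delta(w^+,x,y)=\delta(w,x,y)+w^-(x+y)+w^-(x-y).
$$
If they are touched from below at $x$, then \eqref{point} and \eqref{even} give
$$
M^-w^+(x)\le C_0+C\int_{\R^n}w^-(z)k_x(z-x)\,dz.
$$
Where $w^-(z)>0$ we have $v_{x_0}(z)\ge\kappa^2r^2>\gamma^4v_{x_0}(x)$. By \eqref{quasi} this forces $v_{x_0}(z)\le\gamma^4v_x(z)$, so $k_x(z-x)\le Ck_{x_0}(z-x_0)$.
\end{proof}

\section{An ABP estimate}\label{s3}

In this section we bound the measure of an arbitrary set of slopes by the measure of a sublevel set. The choice of a good scale at each contact point comes from \cite{CS09}. Comparing nearby contact points directly, without an envelope, is an idea from \cite{SS16}. What matters for us is that the size of $V$ enters the constant only through the factor $R^{2-\sigma}$.

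\begin{theorem}\label{abp}
Let $\phi$ be normalized, let $V\subset\R^n$ be compact and nonempty, and put $h(y):=\max_{p\in V}p\cdot y$. Let $R\ge1$ be such that
\begin{equation}\label{R}
2+2h<\phi+R^2\quad\text{in }\R^n.
\end{equation}
If $u\ge0$ in $\R^n$, $u(0)\le1$ and $M^-u\le1$ in $S_R$, then
$$
|V|\le A^n\,|\{u+\phi\le h+A\}|,\qquad A:=C_1R^{2-\sigma},
$$
where $C_1$ is universal.
\end{theorem}

\begin{proof}
Write $H:=R^{2-\sigma}\ge1$ and $G:=\{u+\phi\le h+C_1H\}$, with $C_1$ large, to be chosen.

Fix $p\in V$. The function $u(y)+\phi(y)-p\cdot y$ is at most $1$ at the origin. It exceeds $1$ outside $\{\phi\le1+h\}$, which is a compact subset of $S_R$ by \eqref{R}. So it attains its minimum $m_p\le1$ at some $x_p\in S_R$, and \eqref{R} also gives $u(x_p)\le R^2$. Set
$$
w_p(y):=u(y)+\phi(y)-p\cdot y-m_p.
$$
Since $w_p\ge0=w_p(x_p)$, we have by \eqref{even}
$$
w_p(x_p+y)\le\delta(w_p,x_p,y)\le\delta^+(u,x_p,y)+Cv_{x_p}(x_p+y).
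$$
Fubini's theorem, Lemma \ref{contact} and \eqref{kernel} now yield
\begin{align*}
\int_0^1\Big(s^{-n-2}\int_{S_s(x_p)}w_p\Big)(2-\sigma)s^{1-\sigma}\,ds
&\le\int_{S_1(x_p)}w_p(z)k_{x_p}(z-x_p)\,dz\\
&\le CH.
\end{align*}
As $(2-\sigma)s^{1-\sigma}ds$ is a probability measure on $(0,1)$, the term in parentheses is at most $CH$ for some $s=s_p\in(0,1)$.

By Lemma \ref{geom}(ii), there is a universal $L\ge\kappa$ such that $z+y\in S_{Lr}(x)$ whenever $z\in S_{\kappa r}(x)$ and $x+y\in S_r(x)$. With $r_p:=s_p/L<1$,
\begin{equation}\label{good}
\int_{S_{Lr_p}(x_p)}w_p\le CHr_p^{n+2}.
\end{equation}
By Chebyshev's inequality, $w_p\le CH$ on at least half of $S_{r_p}(x_p)$. Since $u+\phi\le h+1+w_p$, for $C_1$ large we get
\begin{equation}\label{half}
|G\cap S_{r_p}(x_p)|\ge cr_p^n.
\end{equation}

Vitali's lemma selects slopes $p_i$, with $x_i:=x_{p_i}$ and $r_i:=r_{p_i}$, such that the sections $S_{r_i}(x_i)$ are disjoint and the sets $V_i:=\{p\in V:x_p\in S_{\kappa r_i}(x_i)\}$ cover $V$. Let $p\in V_i$. The difference $w_{p_i}-w_p$ is affine with gradient $p-p_i$, and it is nonnegative at $x_p$. Both functions being nonnegative, it follows that
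$$
w_{p_i}(x_p+y)\ge\big((p-p_i)\cdot y\big)^+\quad\text{for all }y.
$$
Let $T_i$ be the matrix given by Theorem \ref{sections}(i) for $S_{r_i}(x_i)$, and integrate over $y\in r_iT_iB_{1/\gamma}$. For these $y$ the point $x_p+y$ lies in $S_{Lr_i}(x_i)$, so \eqref{good} gives
$$
c\,r_i^{n+1}\,|T_i^t(p-p_i)|\le CHr_i^{n+2}.
$$
Thus $V_i$ is contained in an ellipsoid of volume $CH^nr_i^n$. Summing over $i$ and using \eqref{half}, we obtain $|V|\le CH^n\sum_ir_i^n\le CH^n|G|$, with $C$ independent of $C_1$. Taking $C_1^n\ge C$ finishes the proof.
\end{proof}

\section{Towards the Harnack inequality}\label{s4}

We now show that a supersolution which is small at one boundary point of a section is controlled on a definite part of that section. This is the step that usually calls for a barrier.

\begin{lemma}\label{tube}
There are universal constants $\sigma_1<2$ and $R,Q>1$ with the following property. Let $\sigma\ge\sigma_1$ and $r,t>0$, and suppose that
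$$
u\ge0\ \text{ in }\R^n,\qquad u(x)\le t,\qquad M^-u\le tr^{-\sigma}\ \text{ in }S_{Rr}(x).
$$
If $S$ is a section with $x\in\partial S$ and $S\not\subset S_{Rr}(x)$, then
$$
|\{u\le Qt\}\cap S|\ge r^n.
$$
\end{lemma}

\begin{proof}
After normalizing $S_r(x)$ and dividing $u$ by $t$, we have $x=0$ and $r=t=1$. Since $0\in\partial S$, we can write $S=\{y:\phi(y)<q\cdot y\}$ for some $q\in\R^n$.

Let $N\ge1$, to be fixed below. By Lemma \ref{geom}(iii), $\phi$ grows superlinearly. So we can choose $R>1$ and then $\sigma_1<2$, depending only on $N$ and universal constants, such that
\begin{equation}\label{N}
2+4N|y|<\phi(y)+R^2\ \text{ in }\R^n,\qquad R^{2-\sigma_1}\le2.
\end{equation}
At a point $y\in S\setminus S_R$ this gives $4N|y|<2\phi(y)<2q\cdot y$. Hence $|q|>2N$.

Let $e:=q/|q|$, and apply Theorem \ref{abp} to the tube
$$
V:=\{se\,:\,0\le s\le N\}+\overline B_1,\qquad h(y)=N(e\cdot y)^++|y|.
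$$
Condition \eqref{R} follows from \eqref{N}. Also $|V|\ge cN$ and $A\le2C_1$. Therefore
$$
|G|\ge c_2N,\qquad\text{where }G:=\{u+\phi\le h+2C_1\}.
$$
If $y\notin S$, then $\phi(y)\ge(q\cdot y)^+\ge2N(e\cdot y)^+$, that is, $h(y)\le\frac12\phi(y)+|y|$. Hence
$$
G\setminus S\subset\{y\,:\,\phi(y)\le2|y|+4C_1\},
$$
and $|G\setminus S|\le C_2$ by Lemma \ref{geom}(iii). The universal constants $c_2$ and $C_2$ do not depend on $N$. Fix $N$ with $c_2N\ge C_2+1$, so that $|G\cap S|\ge1$. Finally, by \eqref{R}, on $G$ we have $u\le h-\phi+2C_1\le R^2+2C_1=:Q$.
\end{proof}

For $\sigma\ge\sigma_1$, the $L^\varepsilon$ estimate now follows by the growing ink-spots argument of Krylov and Safonov, in the form based on Vitali's lemma (see \cite{IS16,L}). For smaller $\sigma$ a single contact point is enough, as is known for Euclidean kernels (see \cite{DS,S06}). That contact point also controls the tail of $u$, as in \cite{CS09}.

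\begin{theorem}\label{weak}
There is a universal $\varepsilon\in(0,1]$ such that, if $u\ge0$ in $\R^n$ and $M^-u\le C_0$ in $S_{2r}(x_0)$, then for all $t>0$
\begin{equation}\label{Leps}
|\{u>t\}\cap S_r(x_0)|\le Cr^nt^{-\varepsilon}\Big(\inf_{S_r(x_0)}u+r^\sigma C_0\Big)^\varepsilon.
\end{equation}
If $\phi$ is normalized, $x_0=0$ and $r=1$, then also
\begin{equation}\label{tail}
(2-\sigma)\int_{\R^n}\frac{u}{(1+\phi)^{\frac{n+\sigma}2}}\le C\Big(\inf_{S_1}u+C_0\Big).
\end{equation}
\end{theorem}

\begin{proof}
Normalize $S_r(x_0)$, and divide $u$ by a constant so that $\inf_{S_1}u+C_0=1$.

The function $u+\phi$ is less than $2$ somewhere, and it exceeds $2$ outside the compact set $\{\phi\le2\}\subset S_2$. So it has a minimum point $x\in S_2$, with $u(x)+\phi(x)<2$. Then $u(x+y)\le\delta^+(u,x,y)+4$, and $v_x\le C(1+\phi)$ by \eqref{quasi}. The left side of \eqref{tail} is thus at most
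$$
C\int_{\R^n}\delta^+(u,x,y)k_x(y)\,dy+4(2-\sigma)\int_{\R^n}(1+\phi)^{-\frac{n+\sigma}2}.
$$
This is universally bounded, by Lemma \ref{contact}, \eqref{kernel} and $|S_1|\le C$, and \eqref{tail} is proved. If $\sigma<\sigma_1$, it gives $\int_{S_1}u\le C$, which implies \eqref{Leps} for any $\varepsilon\in(0,1]$.

Let now $\sigma\ge\sigma_1$ and $t\ge1$. The set $E_t:=\{u>t\}\cap S_1$ is open and is not all of $S_1$. Fix $z\in E_t$. The quotient $v_z/(1-\phi)$ tends to infinity at $\partial S_1$, so it attains its minimum $\mu>0$ over $S_1\setminus E_t$ at some point $x$. Put
$$
S^z:=\{v_z<\mu(1-\phi)\}.
$$
The function $v_z-\mu(1-\phi)$ differs from $(1+\mu)\phi$ by an affine function and has a negative minimum, so $S^z$ is a section. By construction,
$$
z\in S^z\subset E_t,\qquad x\in\partial S^z,\qquad u(x)\le t.
$$
Let $s:=c|S^z|^{1/n}$. As $|S^z|\le|S_1|\le C$, we can take $c$ so small that $Rs\le1$, that $|S_{Rs}(x)|<|S^z|$ and, by Lemma \ref{geom}(iv), that $S_{Rs}(x)\subset S_2$. Since $1\le ts^{-\sigma}$, Lemma \ref{tube} applies with radius $s$ and gives
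$$
|S^z\setminus E_{Qt}|\ge s^n=c^n|S^z|.
$$
The sections $S^z$ cover $E_t$. By Vitali's lemma, there are disjoint ones $S^{z_i}$ with
$$
|E_t|\le C\sum_i|S^{z_i}|\le C\sum_i|S^{z_i}\setminus E_{Qt}|\le C|E_t\setminus E_{Qt}|.
$$
Hence $|E_{Qt}|\le(1-1/C)|E_t|$ for all $t\ge1$, and \eqref{Leps} follows by iteration.
\end{proof}

\section{The Harnack inequality and H\"older regularity}\label{s5}

The passage from the $L^\varepsilon$ estimate to the Harnack inequality is that of Krylov and Safonov, with the truncation used in \cite{CS09} and \cite{CTU}.

\begin{theorem}\label{main}
Let $\sigma\in[\sigma_0,2)$. If $u\ge0$ in $\R^n$, and $M^-u\le C_0$ and $M^+u\ge-C_0$ in $S_{2r}(x_0)$, then
$$
\sup_{S_{r/2}(x_0)}u\le C\Big(\inf_{S_r(x_0)}u+r^\sigma C_0\Big),
$$
where $C$ depends only on $n$, $g_-$, $g^+$, $\lambda$, $\Lambda$ and $\sigma_0$.
\end{theorem}

\begin{proof}
Normalize $S_r(x_0)$, and divide $u$ by a constant so that $\inf_{S_1}u+C_0=1$. With $\beta:=nb/(2\varepsilon)$, it suffices to bound
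$$
H:=\max_{\overline S_1}\,(1-\phi)^\beta u.
$$
Suppose that $H>0$ and that it is attained at $x\in S_1$. Put $d:=1-\phi(x)$ and $U:=u(x)$. For $\theta\in(0,1)$ let $s:=(\theta d)^{b/2}$, so that
\begin{equation}\label{scale}
s^nU^\varepsilon=(\theta^\beta H)^\varepsilon.
\end{equation}
For small $\theta$, Lemma \ref{geom}(iv) gives $1-\phi\ge(1-C\theta)d>0$ in $S_{2\kappa s}(x)$. So, given $\eta\in(0,1)$, we can choose $\theta$, depending only on $\eta$ and universal constants, such that
$$
S_{2\kappa s}(x)\subset S_1\qquad\text{and}\qquad w:=(1+\eta)U-u\ge0\ \text{ in }S_{2\kappa s}(x).
$$
The constants $C$ below do not depend on $\eta$ or $\theta$.

We have $M^-w\le1$ in $S_2$ and $w^-\le u$. Where $w^->0$ we have $v_x\ge s^2$, and so $1+\phi\le Cs^{-2}v_x$ by \eqref{quasi}. Lemma \ref{trunc} and \eqref{tail} then give
$$
M^-w^+\le Cs^{-n-\sigma}\quad\text{in }S_{2s}(x).
$$
At every point, $u>U/2$ or $w^+>U/2$. Apply \eqref{Leps} to $u$ in $S_1$ and to $w^+$ in $S_s(x)$. Since $w^+(x)=\eta U$, we obtain
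$$
cs^n\le|S_s(x)|\le CU^{-\varepsilon}+Cs^n\big(\eta+s^{-n}U^{-1}\big)^\varepsilon.
$$
Divide by $s^n$ and use $s\le1$, $\varepsilon\le1$ and \eqref{scale}:
$$
1\le C\eta^\varepsilon+C(\theta^\beta H)^{-\varepsilon}.
$$
Fix $\eta$ with $C\eta^\varepsilon\le1/2$. Then $\theta$ is universal, and $H$ is universally bounded.
\end{proof}

We finish with the H\"older estimate, which contains \cite[Theorem 6.2]{CTU}. Theorem \ref{main} requires a sign in the whole space, so the iteration has to keep track of tails, as in \cite{K11,S06}.

\begin{theorem}\label{holder}
There is a universal $\alpha\in(0,1)$ with the following property. If $u$ is bounded in $\R^n$, and $M^-u\le C_0$ and $M^+u\ge-C_0$ in $S_2(x_0)$, then
$$
|u(x)-u(y)|\le C\Big(\sup_{\R^n}|u|+C_0\Big)|T^{-1}(x-y)|^\alpha\quad\text{for }x,y\in S_1(x_0),
$$
where $T$ is the matrix given by Theorem \ref{sections}(i) for $S_1(x_0)$.
\end{theorem}

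\begin{proof}
Normalize $S_1(x_0)$ and assume that $\sup|u|+C_0=1$. Fix $x\in S_1$. Since $|\nabla\phi|\le C$ in $S_1$, we have $v_x(y)\le C|x-y|$ for $y\in S_1$. It is therefore enough to find universal $\theta\in(0,1)$ and $\alpha\in(0,\sigma_0/4]$ such that
\begin{equation}\label{osc}
\osc_{S_s(x)}u\le2(s/\theta)^{2\alpha}\quad\text{for all }s>0.
\end{equation}
We require that $4\kappa\theta\le1$ and, using Lemma \ref{geom}(iv), that $S_{4\theta}(x)\subset S_2$.

Inequality \eqref{osc} is clear for $s\ge\theta$. We show that if $r\le1$ and it holds for all $s\ge r$, then it holds for $s=\theta r$. By induction on $j$, it then holds for $s\ge\theta^j$, for every $j$.

Let $D:=2(r/\theta)^{2\alpha}\ge r^\sigma$ and $w:=u-\inf_{S_r(x)}u$. Then $0\le w\le D$ in $S_r(x)$, and $w^-\le D(v_x/r^2)^\alpha$ outside $S_r(x)$. Summing over rings, we get from Lemma \ref{trunc}
$$
M^-w^+\le1+CDr^{-\sigma}\sum_{j\ge0}2^{j(2\alpha-\sigma)}\le CDr^{-\sigma}\quad\text{in }S_{4\theta r}(x).
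$$
In the same section $M^+w^+\ge-1\ge-Dr^{-\sigma}$, because $w^+\ge w$ with equality in $S_r(x)$. Theorem \ref{main}, with radius $2\theta r$, gives
$$
\sup_{S_{\theta r}(x)}w\le C_3\Big(\inf_{S_{\theta r}(x)}w+\theta^{\sigma_0}D\Big),
$$
where $C_3>1$ is universal and independent of $\theta$ and $\alpha$. Hence
$$
\osc_{S_{\theta r}(x)}u\le\big(1-C_3^{-1}+\theta^{\sigma_0}\big)D.
$$
Choose $\theta$ so that also $\theta^{\sigma_0}\le1/(2C_3)$, and then $\alpha$ so that $\theta^{2\alpha}\ge1-1/(2C_3)$. The right side is then at most $\theta^{2\alpha}D$, which is \eqref{osc} for $s=\theta r$.
\end{proof}

\end{document}
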